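\documentclass[12pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\G}{\mathcal G}
\DeclareMathOperator{\initial}{in}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\lc}{lc}

\begin{document}

\title[Counting tropical cones and initial degenerations]{Counting tropical cones and initial degenerations of Grassmannians}
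\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T15, 14M15, 13P10, 68Q17}
\keywords{Tropical variety; Tropical Grassmannian; Gr\"obner fan; Initial degeneration; Tropical compactification}

\begin{abstract}
We show that for $3\le k\le n-3$ the number of Gr\"obner cones of the tropical Grassmannian $\G_{k,n}$ and the number of initial degenerations of the open Grassmannian are both $2^{2^{\Theta(k(n-k))}}$. Hence computing $\G_{k,n}$ by traversing its Gr\"obner cones takes doubly exponential time, and every tropical compactification of the moduli space of $n$ hyperplanes in $\PP^{k-1}$ has doubly exponentially many boundary divisors. The proof uses secret sharing to store the initial ideals of a prescribed ideal in the initial degenerations of a single Grassmannian.
\end{abstract}

\maketitle

\section{Introduction}

A subvariety of an algebraic torus has an initial degeneration for every weight vector, and its tropical variety is the set of weights for which this degeneration is non-empty. The tropical variety is the support of a subfan of the Gr\"obner fan. The standard algorithm, due to Bogart, Jensen, Speyer, Sturmfels and Thomas \cite{BJSST07}, computes it by walking from one maximal cone of this subfan to the next. Hofmann and Ren \cite{HR18} sped up two of its steps, finding a starting point and computing links, and G\"orlach, Ren and Zhang \cite{GRZ22} argued that the remaining cost is dominated by the Gr\"obner walk. This article settles, up to a constant in the second exponent, two questions on the size of the fans involved.

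The first question is how many \emph{Gr\"obner cones} a tropical variety can have, since the walk has to visit all the maximal ones. Joswig and Schr\"oter \cite{JS18} derived upper bounds from the doubly exponential degree bounds for Gr\"obner bases. Bendle, B\"ohm, Ren and Schr\"oter \cite[Section 7]{BBRS20} expect such bounds to be far from the true complexity of tropical varieties, and ask for coarser fan structures. The second question is therefore how many distinct \emph{initial degenerations} there are. This number counts the strata of Cartwright's Gr\"obner stratification \cite{Car12}. It does not depend on coordinates of the torus or on a homogenization, and it is a lower bound for the number of cones of every tropical compactification in the sense of Tevelev \cite{Tev07}.

We show that both numbers are doubly exponential for the best known example of the subject, the tropical Grassmannian $\G_{k,n}$.

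\begin{theorem*}[Theorem~\ref{thm:main}]
There are constants $c,C>0$ such that, in every characteristic, for all sufficiently large $n$ and all $3\le k\le n-3$,
\[ 2^{2^{c\,k(n-k)}}\le \delta(k,n)\le\gamma(k,n)\le 2^{2^{C\,k(n-k)}}. \]
Here $\gamma(k,n)$ is the number of Gr\"obner cones of $\G_{k,n}$, and $\delta(k,n)$ is the number of non-empty initial degenerations of the open Grassmannian.
\end{theorem*}

A lower bound of the same form follows for the number of rays and of maximal cones of $\G_{k,n}$, and for the degrees of the initial ideals on it (Corollary~\ref{cor:groebner}). It also follows for the number of boundary divisors of any tropical compactification of the moduli space $X(k,n)$ of $n$ hyperplanes in general position in $\PP^{k-1}$ (Corollary~\ref{cor:compactification}). The set underlying $\G_{k,n}$ is much simpler: for fixed $k$ it is the support of a fan with $2^{n^{O(1)}}$ cones (Remark~\ref{rem:support}). So no improvement in the computation of starting points, links or Gr\"obner bases can make the traversal polynomial in the size of the set that it computes.

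The proof has three ingredients:
\begin{enumerate}[leftmargin=*]
\item encoding equations by vanishing minors, as in Mn\"ev's universality theorem and its scheme-theoretic version by Lafforgue \cite{Mne88,Laf03},
\item hiding the solutions from all other minors by secret sharing, an idea we take from the private circuits of Ishai, Sahai and Wagner \cite{ISW03},
\item the binomial ideals of Mayr and Meyer \cite{MM82}.
\end{enumerate}
The difficulty is that the complexity of the Mayr--Meyer ideals lies on coordinate subspaces, and initial degenerations forget everything on which some Pl\"ucker coordinate vanishes. The second ingredient moves this complexity into the torus. The outcome is a general transfer result, Theorem~\ref{thm:transfer}. Its overhead is constant, which is what allows us to match the upper bound for all $k$.

Tropical Grassmannians were introduced by Speyer and Sturmfels \cite{SS04}. They identified $\G_{2,n}$ with the space of phylogenetic trees, which has $n^{O(n)}$ cones, so our range of $k$ cannot be enlarged. The cases $\G_{3,6}$, $\G_{3,7}$ and $\G_{3,8}$ were computed in \cite{SS04,HJJS09,BBRS20}, and Hofmann and Ren \cite{HR18} found that $\G_{3,8}$ and $\G_{4,8}$ are not simplicial. For $k=3$ and $n\le8$ all initial degenerations over $\mathbb C$ are smooth, see Corey and Luber \cite{Cor21,CL23a}, while singular ones occur for $n\ge12$ \cite{CL23b}. Keel and Tevelev \cite{KT06} showed that the Chow quotient compactifications of the spaces $X(k,n)$ have arbitrarily bad boundary singularities. These results concern the singularities that can occur, whereas ours concerns the number of degenerations.

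\begin{convention}
Throughout, $K$ is an algebraically closed field of arbitrary characteristic with trivial valuation. The initial form $\initial_w(f)$ of a Laurent polynomial is the sum of its terms of lowest $w$-weight, and $\initial_w(I)=\langle\initial_w(f)\mid f\in I\rangle$.

Let $Y$ be a $k\times(n-k)$ matrix of indeterminates. We index the $N:=\binom nk$ Pl\"ucker variables by the square submatrices $M$ of $Y$, including the empty one. Their signs are chosen so that $p_M=\det Y_M$ on the row space of $(\mathrm{Id}_k\mid Y)$. The \emph{tropical Grassmannian} $\G_{k,n}$ is the subfan of the Gr\"obner fan of the Pl\"ucker ideal $\Grass(k,n)$ on which the initial ideal contains no monomial. We write $\gamma(k,n)$ for its number of cones.

We normalize $p_\emptyset=1$ and $w_\emptyset=0$, and write $K[p^\pm]$ for the Laurent polynomial ring in the remaining variables. The entries of $Y$ are identified with the variables of the $1\times1$ submatrices. The \emph{open Grassmannian} $\Gr^\circ(k,n)$ is defined by the kernel $I^\circ$ of
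\[ K[p^\pm]\longrightarrow K(Y),\qquad p_M\longmapsto\det Y_M. \]
Its \emph{initial degeneration} at $w$ is the subscheme of the torus with coordinate ring
\[ Q_w:=K[p^\pm]/\initial_w(I^\circ). \]
The ideal $\initial_w(I^\circ)$ arises from $\initial_w(\Grass(k,n))$ by setting $p_\emptyset=1$ and inverting the variables \cite[Section 2.6]{MS15}. Hence $w\in\G_{k,n}$ if and only if $Q_w\ne0$, and the number $\delta(k,n)$ of distinct proper ideals $\initial_w(I^\circ)$ is at most $\gamma(k,n)$.
\end{convention}

\section{Constructing tropical points}

In this section we construct points $w\in\G_{k,n}$ from matrices over rings that may have zero divisors. Proposition~\ref{prop:point} bounds the relations in $Q_w$ from both sides, which spares us from describing this ring completely.

\begin{definition}
We call a $K[t]$-algebra $S$ \emph{admissible} if $t$ is neither a unit nor a zero divisor in $S$, and we write $\overline S:=S/tS$. An element $a\in S$ is \emph{clean} if $a=0$, or if $a=t^eb$ where $e\in\NN$ and the class $\overline b\in\overline S$ is a non-zero-divisor. In the second case the \emph{order} $\ord(a):=e$ and the \emph{leading coefficient} $\lc(a):=\overline b$ are uniquely determined by $a$.
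\end{definition}

\begin{example}
Let $S=K[t,x,\eta]/\langle x^2\rangle$. The element $x$ is not clean, but it is the sum of the clean elements $\eta$ and $x-\eta$. Moreover, every polynomial over $K[t]$ in only one of these two summands is clean. Section~\ref{sec:masking} carries out such a splitting for an entire system of equations.
\end{example}

\begin{lemma}\label{lem:clean}
Let $S$ be admissible and let $\eta$ be a finite set of indeterminates. Then $S[\eta]$ is admissible, and every polynomial in $S[\eta]$ whose coefficients are clean in $S$ is clean.
\end{lemma}
\begin{proof}
Admissibility is clear. Let $f\ne0$ have clean coefficients, and let $e$ be the least order of a non-zero coefficient. Then $f=t^eb$, and one coefficient of $\overline b\in\overline S[\eta]$ is a non-zero-divisor. By McCoy's theorem \cite{McC42}, a zero divisor in $\overline S[\eta]$ is annihilated by a non-zero element of $\overline S$. Hence $\overline b$ is a non-zero-divisor.
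\end{proof}

\begin{definition}
Let $A$ be a $k\times(n-k)$ matrix over an admissible algebra whose minors of all sizes are clean. Let $P_A\subseteq K[p^\pm]$ be the ring obtained from $K[Y]$ by inverting those $Y_{ij}$ for which $A_{ij}$ is non-zero of order zero, and set
\[ \mathfrak n_A:=\langle\det Y_M\mid\det A_M=0\rangle\unlhd P_A. \]
For $A_{ij}\ne0$ we give $Y_{ij}$ the weight $\ord(A_{ij})$. If $F\in P_A$ involves only such variables, then $\initial_A(F)$ denotes its initial form for these weights.
\end{definition}

\begin{proposition}\label{prop:point}
Let $A$ be a $k\times(n-k)$ matrix with clean minors over an admissible algebra $S$. Let $F_1,\dots,F_s\in\mathfrak n_A$ involve only variables $Y_{ij}$ with $A_{ij}\ne0$. Then there exist $w\in\G_{k,n}$, a ring $\Omega\supseteq\overline S$ and a $K$-algebra homomorphism $\varphi:Q_w\to\Omega$ such that
\begin{enumerate}[leftmargin=*]
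\item $\varphi(Y_{ij})=\lc(A_{ij})$ whenever $A_{ij}\ne0$,
\item $\initial_A(F_1),\dots,\initial_A(F_s)$ vanish in $Q_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Choose an integer $\omega>0$ that exceeds the orders of all non-zero entries of $A$ and the weights of all terms of $F_1,\dots,F_s$. Let $E$ be a matrix of new indeterminates, and consider the matrix $B:=A+t^\omega E$ over $S[E]$.

Expand $\det B_M$ as a polynomial in $E$. The coefficient of a monomial of degree $j$ is zero or $\pm t^{\omega j}$ times a minor of $A$, and the coefficients of top degree are powers of $t$ up to sign. By Lemma~\ref{lem:clean}, $\det B_M$ is clean and non-zero, say
\[ \det B_M=t^{w_M}b_M \]
with $w_M\ge0$ and $\overline b_M$ a non-zero-divisor. This defines $w$. If $\det A_M=0$, then $w_M\ge\omega$. If $A_{ij}\ne0$, then $B_{ij}$ has the same order and leading coefficient as $A_{ij}$.

Let $\Omega$ be the total ring of fractions of $\overline S[E]$, and map $K[p^\pm]\to\Omega$ by $p_M\mapsto\overline b_M$. Let $0\ne f\in I^\circ$. After multiplying by a monomial we may assume that $f$ is a polynomial. It then vanishes on the minors of $B$, that is, $f((t^{w_M}b_M)_M)=0$. Let $e$ be the lowest weight of a term of $f$. Cancelling $t^e$ and reducing modulo $t$ gives $\initial_w(f)((\overline b_M)_M)=0$. So our map induces a homomorphism $\varphi:Q_w\to\Omega$ with property (1). As $\Omega\ne0$, we have $Q_w\ne0$ and $w\in\G_{k,n}$.

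For (2), let $F$ be one of the $F_i$. We may assume $F\ne0$. Write $F=\sum H_M\det Y_M$ with $H_M\in P_A$, where the sum runs over the $M$ with $\det A_M=0$. Then
\[ F-\sum H_M\,p_M\in I^\circ. \]
All monomials in $P_A$ have non-negative $w$-weight, because the inverted variables have weight zero. Hence all terms of $\sum H_Mp_M$ have weight at least $\omega$, while all terms of $F$ have smaller weight. The initial form of the displayed element is therefore $\initial_A(F)$.
\end{proof}

\section{Encoding polynomial systems}

In this section we turn solutions of polynomial systems into matrices to which Proposition~\ref{prop:point} applies. Three rows suffice to encode arithmetic. In order to use all $k$ rows, we cut the system into stages and give each stage its own three rows.

\begin{definition}
An \emph{$(h,u)$-system} is a finite set of equations of the forms
\[ a=0,\qquad a=1,\qquad a=b+c,\qquad a=bc \]
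between unknowns, partitioned into \emph{stages} $1,\dots,h$ of at most $u$ equations each. We require that every unknown occurs either in exactly one stage or in exactly two consecutive stages. We write $U$ for the set of unknowns and $\mathfrak a\unlhd K[U]$ for the ideal generated by the equations.

A \emph{probe} is a set $W=W_1\cup\dots\cup W_h$, where $W_i$ consists of at most $12$ unknowns that occur in stage $i$. A solution of the system in an admissible algebra $S$ is \emph{masked} if, for every probe $W$, every polynomial in $K[W]$ takes a clean value.
\end{definition}

When a solution is fixed, we use the same letter for an unknown and for its value.

\begin{algorithm}[matrix of a solution]\label{alg:matrix}\

\noindent\textbf{Input:} An $(h,u)$-system and a solution in an admissible algebra $S$.

\noindent\textbf{Output:} A $3h\times(10u+2)$ matrix $A$ over a polynomial ring $S[\lambda]$.
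\begin{enumerate}[leftmargin=*,label=\arabic*:]
\item For each stage, list the following \emph{points}, of which there are at most $5u$:
\begin{itemize}
\item $(a,a)$ for each unknown $a$ that occurs in the stage,
\item $(0,c)$ and $(b,a)$ for each equation $a=b+c$ of the stage,
\item $(1,c)$ and $(b,a)$ for each equation $a=bc$ of the stage.
\end{itemize}
\item Divide the rows into \emph{bands} $1,\dots,h$ of three consecutive rows. In every band, write $(1,1,1)^{\mathsf T}$ in the first column and $(0,1,1)^{\mathsf T}$ in the second.
\item Reserve $5u$ of the other columns for the odd stages and $5u$ for the even stages. Assign the points of each stage to distinct columns of its parity.
\item For each point $(a,a')$ of stage $i$, take a new indeterminate $\lambda$. Write the triple $\lambda\cdot(1,a,a')^{\mathsf T}$ in the column of the point, in band $i$ and, if $i<h$, again in band $i+1$.
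\item Fill all remaining entries with zero and return the matrix.
\end{enumerate}
\end{algorithm}

Different stages of the same parity use disjoint bands, so no entry is written twice.

\begin{example}
For the single equation $a=b+c$ we obtain, omitting the factors $\lambda$ and the zero columns,
\[ \begin{pmatrix}1&0&1&1&1&1&1\\ 1&1&a&b&c&0&b\\ 1&1&a&b&c&c&a\end{pmatrix}. \]
The minor in columns $2,6,7$ equals $b+c-a$. Vanishing $2\times2$ minors involving the first row or the first column record which entries are equal.
\end{example}

\begin{lemma}\label{lem:minors}
If the solution is masked, then all minors of the matrix $A$ returned by Algorithm~\ref{alg:matrix} are clean in $S[\lambda]$.
\end{lemma}
\begin{proof}
For a point $\pi=(a,a')$, let $A_\pi$ be the column vector that has $(1,a,a')^{\mathsf T}$ in the one or two bands used by $\pi$ and zero elsewhere. Each column of $A$ after the second is a sum $\sum_\pi\lambda_\pi A_\pi$, and each $\lambda_\pi$ occurs in only one column. Expand a minor of $A$ by multilinearity in the columns. The coefficient of each monomial in $\lambda$ is then a single minor of a matrix whose columns are among the first two columns of $A$ and the vectors $A_\pi$.

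The vectors $A_\pi$ of one stage are supported on at most six rows. So this coefficient is zero if it involves more than six points of the same stage. Otherwise it is a polynomial in at most $12$ unknowns from each stage, and hence clean. The claim follows from Lemma~\ref{lem:clean}.
\end{proof}

Given a masked solution, we assign the weight $\ord(a)$ to each unknown $a$ with non-zero value, and write $\initial_{\ord}$ for initial forms with respect to these weights.

\begin{proposition}\label{prop:encoding}
Consider an $(h,u)$-system, and let $k\ge3h$ and $n-k\ge10u+2$. There is a $K$-algebra homomorphism $\xi:K[U]\to K[p^\pm]$, depending only on the system, with the following property.

Fix a masked solution in an admissible algebra $S$, and let $F_1,\dots,F_s\in\mathfrak a$ involve only unknowns with non-zero value. Then there exist $w\in\G_{k,n}$, a ring $\Omega\supseteq\overline S$ and a $K$-algebra homomorphism $\varphi:Q_w\to\Omega$ such that
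\begin{enumerate}[leftmargin=*]
\item $\varphi(\xi(a))=\lc(a)$ for every unknown $a$ with non-zero value,
\item $\xi(\initial_{\ord}(F_1)),\dots,\xi(\initial_{\ord}(F_s))$ vanish in $Q_w$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $A$ be the output of Algorithm~\ref{alg:matrix}, extended by zero rows and columns to size $k\times(n-k)$. Its minors are clean by Lemma~\ref{lem:minors}.

Suppose that Step 4 writes a triple for the point $(a,a')$ into rows $r,r+1,r+2$ of column $j$. We call the Laurent monomials
\[ \frac{Y_{r+1,j}\,Y_{r,1}}{Y_{r+1,1}\,Y_{r,j}}\qquad\text{and}\qquad\frac{Y_{r+2,j}\,Y_{r,1}}{Y_{r+2,1}\,Y_{r,j}} \]
the \emph{coordinates} of the triple and \emph{label} them by $a$ and $a'$ respectively. They arise by dividing each row of the band of $Y$ by its first entry, and then dividing the triple by its top entry. They lie in $P_A$, since the denominators correspond to entries $1$ and $\lambda$ of $A$. For each unknown $a$, choose one triple of a point $(a,a)$ and let $\xi(a)$ be its first coordinate. This does not depend on the solution.

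We claim that $\xi(\mathfrak a)\subseteq\mathfrak n_A$. Each minor named below vanishes at $A$, and so gives a relation in $P_A/\mathfrak n_A$.
\begin{enumerate}[leftmargin=*,label=(\alph*)]
\item The two coordinates of a triple of a point $(a,a)$ agree. Use its lower two rows together with the first column.
\item Two coordinates in the same row with the same label agree. Use their two columns, their row and the top row of the band.
\item The two triples of one point have the same coordinates. Use its column and the first column, in corresponding rows of the two bands.
\item A coordinate whose label has value $0$ or $1$ equals that value. For $0$ use the entry itself. For $1$ use its row, the top row of the band, its column and the first column.
\item In each band, after the division of the rows, the second column is a unit multiple of $(0,1,1)^{\mathsf T}$. Use its top entry, and its lower two rows together with the first column.
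\end{enumerate}
Both bands used by a stage contain a triple of $(a,a)$ for every unknown $a$ of that stage, and consecutive stages share a band. So by (a)--(c), every coordinate labelled $a$ equals $\xi(a)$ modulo $\mathfrak n_A$. By (d), the elements $\xi(a)$ satisfy the equations of the forms $a=0$ and $a=1$ modulo $\mathfrak n_A$. For an equation $a=bc$ or $a=b+c$, consider the minor
\[ \det\begin{pmatrix}1&b\\ c&a\end{pmatrix}=a-bc\qquad\text{or}\qquad\det\begin{pmatrix}0&1&1\\ 1&0&b\\ 1&c&a\end{pmatrix}=b+c-a \]
formed from its two points and, in the second case, the second column. This minor of $A$ vanishes. By (a)--(e), the corresponding minor of $Y$ is congruent to a unit multiple of $\xi(a-bc)$ or $\xi(b+c-a)$. This proves the claim.

If the value of $a$ is non-zero, then $\xi(a)$ involves only variables at which $A$ is non-zero, and it has weight $\ord(\lambda a)=\ord(a)$. Moreover, $\xi$ maps distinct monomials to distinct Laurent monomials, because the variable $Y_{r+1,j}$ of $\xi(a)$ occurs in no other $\xi(b)$. Hence $\initial_A(\xi(F_i))=\xi(\initial_{\ord}(F_i))$. Now apply Proposition~\ref{prop:point} to the matrix $A$ over $S[\lambda]$ and to $\xi(F_1),\dots,\xi(F_s)$. This gives (2), as well as $\varphi(\xi(a))=\lambda\lc(a)/\lambda=\lc(a)$.
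\end{proof}

\section{Masking initial ideals}\label{sec:masking}

In this section we build masked solutions from Gr\"obner degenerations. Following the idea of \cite{ISW03}, we split each variable into so many summands that no probe sees all of them. Each equation is checked through the row and column sums of an array, so that its partial sums reveal nothing either.

\begin{definition}
An ideal $J\unlhd K[x]=K[x_1,\dots,x_m]$ is \emph{of type $(h,\ell,d)$} if it has a list of non-zero generators, partitioned into stages $1,\dots,h$, such that
\begin{enumerate}[leftmargin=*]
\item each generator is written as a sum of terms $\pm x^\alpha$ with $1\le|\alpha|\le d$, where repetitions are allowed,
\item the generators of each stage have at most $\ell$ terms in total,
\item each variable occurs either in exactly one stage or in exactly two consecutive stages.
\end{enumerate}
\end{definition}

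\begin{algorithm}[masked system]\label{alg:mask}\

\noindent\textbf{Input:} Generators of an ideal $J\unlhd K[x]$ of type $(h,\ell,d)$.

\noindent\textbf{Output:} An $(h,5q^{d+1}\ell)$-system, where $q:=24d+1$, and a homomorphism $\sigma:K[x]\to K[U]$ with $\sigma(J)\subseteq\mathfrak a$.
\begin{enumerate}[leftmargin=*,label=\arabic*:]
\item For each variable $x_j$, introduce an unknown $\tau_j$ and unknowns $x_{j1},\dots,x_{jq}$, called the \emph{shares} of $x_j$. Set $\sigma(x_j):=\tau_j(x_{j1}+\dots+x_{jq})$.
\item For each generator $g$, do the following. Use new auxiliary unknowns for every generator, and put all equations in the stage of $g$.
\begin{enumerate}[label=(\alph*)]
\item Introduce \emph{constant} unknowns $z_0,z_1,z_{-1}$ with the equations $z_0=0$, $z_1=1$ and $z_0=z_1+z_{-1}$.
\item Multiply out $\sigma(g)=\mu_1+\dots+\mu_r$ without collecting terms, so that each $\mu_\alpha$ is a signed monomial. Introduce unknowns and equations for the partial products of each $\mu_\alpha$, starting from $z_1$ or $z_{-1}$. Denote the last of them by $\mu_\alpha$ as well.
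\item Introduce an $r\times q$ array of unknowns $\rho_{\alpha\beta}$. Using unknowns for the partial sums of its rows and columns, impose
\begin{equation}\label{eq:array}
\sum_{\beta=1}^q\rho_{\alpha\beta}=\mu_\alpha\ \text{ for all }\alpha,\qquad\sum_{\alpha=1}^r\rho_{\alpha\beta}=0\ \text{ for all }\beta.
\end{equation}
\end{enumerate}
\item Return the system and $\sigma$.
\end{enumerate}
\end{algorithm}
\begin{proof}
Summing the array by rows and by columns shows that $\sigma(g)\in\mathfrak a$. A generator gives rise to at most $3+2dr+2qr\le5qr$ equations, and $r$ is at most $q^d$ times its number of terms. The unknowns $\tau_j$ and $x_{ji}$ occur in the same stages as $x_j$, and all other unknowns occur in a single stage.
\end{proof}

Note that every array has $r\ge q$ rows, because the terms of $g$ have positive degree.

We now attach a solution to each weight $v\in\NN^m$. Consider the Gr\"obner degeneration
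\[ R:=K[t,x]\big/\big(\langle g(t^{v_1}x_1,\dots,t^{v_m}x_m)\mid g\in J\rangle:t^\infty\big). \]
Then $t$ is a non-zero-divisor in $R$, and $\overline R=K[x]/\initial_v(J)$, see \cite[Theorem 15.17]{Eis95}. Since $\initial_v(J)\subseteq\langle x_1,\dots,x_m\rangle$, the algebra $R$ is admissible. Put $\tau_j:=t^{v_j}$. Let $S$ be the $R$-algebra generated by the shares and the array entries, subject to the relations
\[ x_{j1}+\dots+x_{jq}=x_j\quad\text{for all }j \]
and to the relations \eqref{eq:array}, in which $\mu_\alpha$ is read as a signed monomial in $t$ and the shares. Giving the constants, partial products and partial sums their evident values, we obtain a solution of the system in $S$.

\begin{lemma}\label{lem:free}
Omit one share of each variable, and one row and one column of each array. Let $\eta$ be the set of remaining shares and array entries. Then $S=R[\eta]$ is a polynomial ring over $R$. In particular, $S$ is admissible and $\overline S$ contains $K[x]/\initial_v(J)$.
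\end{lemma}
\begin{proof}
The relations $\sum_ix_{ji}=x_j$ eliminate the omitted shares. In the array of a generator $g$, the relations for the remaining rows eliminate their entries in the omitted column. The relations for all columns then eliminate the omitted row. The only relation left is the one for the omitted row. Modulo the others it reads
\[ 0=\mu_1+\dots+\mu_r=g(t^{v_1}x_1,\dots,t^{v_m}x_m), \]
and this already holds in $R$.
\end{proof}

\begin{lemma}\label{lem:masked}
The solution in $S$ is masked.
\end{lemma}
\begin{proof}
Let $W=W_1\cup\dots\cup W_h$ be a probe. We say that row $\alpha$ of an array is \emph{touched} if $W$ contains an entry or a partial sum of this row, or a partial product of $\mu_\alpha$. A column is touched if $W$ contains one of the unknowns introduced for its partial sums. A share is \emph{seen} if it lies in $W$, or if it divides $\mu_\alpha$ for a touched row $\alpha$.

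The auxiliary unknowns of an array occur in only one stage. So at most $12$ of its rows and columns are touched, and it has an untouched row and an untouched column. A variable $x_j$ occurs in at most two stages. These contribute at most $24$ unknowns to $W$, each of which causes at most $d$ shares to be seen. As $q>24d$, some share of $x_j$ is not seen.

Apply Lemma~\ref{lem:free}, omitting unseen shares and untouched rows and columns. We claim that the values of all unknowns in $W$ lie in the subring $K[t,\eta]\subseteq R[\eta]$. This is clear for the constants, the $\tau_j$, the shares in $W$ and the partial products in $W$. In a touched row $\alpha$, all entries but one belong to $\eta$, and the row sum $\mu_\alpha$ lies in $K[t,\eta]$. In a touched column, all entries but one belong to $\eta$, and the column sum is zero. Hence all entries and partial sums of touched rows and columns lie in $K[t,\eta]$, which proves the claim.

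Every element of $K[t]$ is clean in $R$. By Lemma~\ref{lem:clean}, every element of $K[t,\eta]$ is clean in $S=R[\eta]$.
\end{proof}

We can now read off initial ideals of $J$ from initial degenerations of the Grassmannian.

\begin{theorem}\label{thm:transfer}
Let $J\unlhd K[x_1,\dots,x_m]$ be of type $(h,\ell,d)$. Suppose that
\[ k\ge3h\quad\text{and}\quad n-k\ge c_d\,\ell,\qquad\text{where }c_d:=52(24d+1)^{d+1}. \]
Then there is a $K$-algebra homomorphism $\theta:K[x]\to K[p^\pm]$ such that for every $v\in\NN^m$ there exists $w\in\G_{k,n}$ with
\[ \theta^{-1}\big(\initial_w(I^\circ)\big)=\initial_v(J). \]
In particular, $\delta(k,n)$ is at least the number of distinct ideals $\initial_v(J)$ with $v\in\NN^m$.
\end{theorem}
\begin{proof}
Apply Algorithm~\ref{alg:mask} to $J$. Since $10\cdot5q^{d+1}\ell+2\le c_d\ell$, Proposition~\ref{prop:encoding} applies to the resulting system. Set $\theta:=\xi\circ\sigma$. This map does not depend on $v$.

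Given $v$, take the masked solution of Lemma~\ref{lem:masked}. The unknown $\tau_j$ has order $v_j$ and leading coefficient $1$. Each share belongs to the set $\eta$ of Lemma~\ref{lem:free} for a suitable choice of omissions, so it is non-zero of order $0$. Thus the injective map $\sigma$ preserves weights, and
\[ \initial_{\ord}(\sigma(f))=\sigma(\initial_v(f))\qquad\text{for all }f\in K[x]. \]
Choose $f_1,\dots,f_s\in J$ whose initial forms generate $\initial_v(J)$. Let $w$ and $\varphi$ be given by Proposition~\ref{prop:encoding} for the elements $\sigma(f_1),\dots,\sigma(f_s)\in\mathfrak a$.

By part (2) of that proposition, $\theta(\initial_v(f_i))\in\initial_w(I^\circ)$ for all $i$. This proves the inclusion ``$\supseteq$''. By part (1),
\[ \varphi(\theta(x_j))=\overline{x}_{j1}+\dots+\overline{x}_{jq}=\overline{x}_j. \]
So the composition $K[x]\to Q_w\to\Omega$ is the natural map onto $K[x]/\initial_v(J)\subseteq\overline S\subseteq\Omega$. Its kernel is $\initial_v(J)$, which proves the inclusion ``$\subseteq$''.
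\end{proof}

\begin{remark}
For $h=1$ the condition on stages is empty. Hence Theorem~\ref{thm:transfer} applies, already with $k=3$, to any ideal generated by integer polynomials without constant term. For bounded degrees and coefficients, $n$ is linear in the number of terms.
\end{remark}

\section{Counting initial degenerations}

In this section we apply Theorem~\ref{thm:transfer} to an ideal with doubly exponentially many initial ideals, and prove the matching upper bound. We then draw the consequences for traversals and for tropical compactifications.

For an ideal generated by differences of monomials, we call two monomials \emph{congruent} if their difference lies in the ideal. A polynomial lies in such an ideal if and only if its coefficients sum to zero over every congruence class.

\begin{theorem}[{\cite[Lemmas 6 and 8]{MM82}}]\label{thm:mm}
Let $L\in\NN$ and $D:=2^{2^L}$. There is an ideal $J_{\mathrm{MM}}$, in variables divided into levels $0,\dots,L$, with the following properties.
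\begin{enumerate}[leftmargin=*]
\item It is generated by at most $10$ binomials for each level $i$. These are differences of monomials of degrees between $1$ and $5$, and they involve only variables of levels $i-1$ and $i$.
\item There are distinct variables $\mathsf s,\mathsf f,\mathsf c,\mathsf b$ of level $L$ such that $\mathsf{sc}$ is congruent to $\mathsf{fcb}^D$, and no other monomial in their congruence class is divisible by $\mathsf s$ or $\mathsf f$.
\end{enumerate}
\end{theorem}

One more binomial turns this single relation of large degree into many initial ideals.

\begin{proposition}\label{prop:many}
Let $\mathsf y,\mathsf z$ be two new variables of level $L$, and let
\[ J_L:=J_{\mathrm{MM}}+\langle\mathsf z-\mathsf{by}\rangle. \]
Then $J_L$ has more than $2^{2^L}$ distinct initial ideals for non-negative integer weights.
\end{proposition}
\begin{proof}
A monomial lies in $\initial_v(J_L)$ if and only if it is the initial form of an element of $J_L$. This happens if and only if it is congruent to a monomial of strictly larger weight.

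For $0\le a\le D$, let $v^{(a)}$ give weight $D+a$ to $\mathsf s$, weight $D$ to $\mathsf f$, weight $1$ to $\mathsf z$ and weight $0$ to all other variables. Let $0\le j\le D$. Substituting $\mathsf{by}$ for $\mathsf z$ shows that the monomials congruent to $\mathsf{scy}^j$ are exactly the monomials
\[ \mu\,\mathsf b^{-i}\,\mathsf y^{j-i}\,\mathsf z^i, \]
where $\mu$ is congruent to $\mathsf{sc}$ modulo $J_{\mathrm{MM}}$, $0\le i\le j$, and $\mathsf b^i$ divides $\mu$. For $\mu=\mathsf{sc}$ we only get $\mathsf{scy}^j$ itself, which has weight $D+a$. For $\mu=\mathsf{fcb}^D$ the largest weight is $D+j$. For all other $\mu$ the weight is $i\le D$, by Theorem~\ref{thm:mm}(2). Hence
\[ \mathsf{scy}^j\in\initial_{v^{(a)}}(J_L)\quad\Longleftrightarrow\quad j>a, \]
and the $D+1$ ideals $\initial_{v^{(a)}}(J_L)$ are distinct.
\end{proof}

\begin{lemma}\label{lem:degree}
Let $\Delta(k,n)$ be the least integer $\Delta$ such that $\initial_w(\Grass(k,n))$ is generated in degree at most $\Delta$ for all $w\in\G_{k,n}$. Then, for $2\le k\le n-2$,
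\[ \gamma(k,n)\le(2\Delta(k,n)+1)^{2N^2}. \]
\end{lemma}
\begin{proof}
The part of an initial ideal in degrees at most $\Delta$ depends only on how $w$ compares the monomials of these degrees. So it is constant on each relatively open face of the arrangement of all linear hyperplanes with a normal vector in $\{-\Delta,\dots,\Delta\}^N$. There are $H\le(2\Delta+1)^N$ such hyperplanes, and an arrangement of $H$ hyperplanes in $\RR^N$ has at most $(2H+1)^N$ faces.
\end{proof}

\begin{theorem}\label{thm:main}
There are constants $c,C>0$ and $n_0$, independent of $K$, such that for all $n\ge n_0$ and $3\le k\le n-3$,
\[ 2^{2^{c\,k(n-k)}}\le\delta(k,n)\le\gamma(k,n)\le2^{2^{C\,k(n-k)}}. \]
\end{theorem}
\begin{proof}
Transposing $Y$ exchanges $k$ and $n-k$, so we may assume $n-k\ge n/2$. For the lower bound, set
\[ h:=\Big\lfloor\frac k3\Big\rfloor,\qquad e:=\Big\lfloor\frac{n-k}{22c_5}\Big\rfloor,\qquad L:=he-1. \]
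For large $n$ we have $e\ge2$. Group the $he$ levels of generators of $J_L$ into $h$ stages of $e$ consecutive levels. Each level has at most $11$ binomials, and a variable of level $i$ occurs only in generators of levels $i$ and $i+1$. After discarding any variable that occurs in no generator, $J_L$ is therefore of type $(h,22e,5)$. Theorem~\ref{thm:transfer} and Proposition~\ref{prop:many} give $\delta(k,n)>2^{2^L}$. Since $h\ge k/5$ and $e\ge(n-k)/(44c_5)$, we have
\[ L\ge\frac{he}2\ge\frac{k(n-k)}{440\,c_5}. \]

For the upper bound we use a weak form of the degree bound of Mayr and Ritscher \cite{MR13}: a homogeneous ideal of Krull dimension $r$ that is generated by quadrics in $N$ variables has, for every monomial ordering, a Gr\"obner basis of degree at most $2^{O(N^22^r)}$. The Pl\"ucker ideal is generated by quadrics and has $r=k(n-k)+1$. Each of its initial ideals is generated by the initial forms of such a Gr\"obner basis, so $\Delta(k,n)\le2^{O(N^22^r)}$. As $N\le2^n\le2^r$, Lemma~\ref{lem:degree} gives $\gamma(k,n)\le2^{2^{O(r)}}$.
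\end{proof}

In the two corollaries below, $3\le k\le n-3$ and the estimates are uniform in $k$ as $n\to\infty$. Rays of $\G_{k,n}$ are taken modulo its lineality space.

\begin{corollary}\label{cor:groebner}
The number of rays of $\G_{k,n}$, its number of maximal cones and the degree $\Delta(k,n)$ are all $2^{2^{\Theta(k(n-k))}}$. In particular, any algorithm that visits all maximal Gr\"obner cones of $\G_{k,n}$, even up to the action of the symmetric group $S_n$, takes at least $2^{2^{\Omega(k(n-k))}}$ steps.
\end{corollary}
\begin{proof}
The upper bounds were shown in the proof of Theorem~\ref{thm:main}. Let $r=k(n-k)+1$, and let $\G_{k,n}$ have $f$ rays and $f'$ maximal cones. A cone is determined by any set of its rays that spans it linearly, and at most $r$ rays are needed. Hence $\gamma(k,n)\le(f+1)^r$.

The fan $\G_{k,n}$ is pure and balanced \cite[Theorem 3.3.5]{MS15}, so every facet of a maximal cone is its intersection with a second maximal cone. A face of codimension $i$ of a cone is an intersection of $i$ facets. So every cone of $\G_{k,n}$ is an intersection of at most $r+1$ maximal cones, and $\gamma(k,n)\le(f')^{r+1}$. The lower bounds for $f$ and $f'$ now follow from Theorem~\ref{thm:main}, and dividing by $n!$ does not affect them.

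Finally, we may assume $k\le n/2$. Then $\log N\le k\log n=o(k(n-k))$, and the lower bound for $\Delta(k,n)$ follows from Lemma~\ref{lem:degree}.
\end{proof}

The bound on $\delta(k,n)$ also applies to fans that do not come from Gr\"obner bases.

\begin{definition}[\cite{Tev07}]
Let $Z$ be a closed subvariety of a torus $T$, and let $\overline Z$ be its closure in the toric variety $V_\Sigma\supseteq T$ of a fan $\Sigma$. Then $\overline Z$ is a \emph{tropical compactification} if it is complete and the multiplication map $T\times\overline Z\to V_\Sigma$ is flat and surjective.
\end{definition}

Tevelev \cite{Tev07} showed that tropical compactifications exist and that their fans have support $\Trop(Z)$. The moduli space $X(k,n)$ is the quotient of $\Gr^\circ(k,n)$ by the diagonal torus of $\mathrm{PGL}_n$. As usual, we regard it as a closed subvariety of the corresponding quotient of the Pl\"ucker torus.

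\begin{corollary}\label{cor:compactification}
Every tropical compactification of $X(k,n)$ or of $\Gr^\circ(k,n)$ has at least $2^{2^{\Omega(k(n-k))}}$ irreducible boundary divisors.
\end{corollary}
\begin{proof}
The initial degenerations of $\Gr^\circ(k,n)$ are the preimages of those of $X(k,n)$. So each of the two varieties has $\delta(k,n)$ non-empty initial degenerations, and these are attained at integer weights. Let $Z$ be either variety, and let $\Sigma$ be the fan of a tropical compactification.

We recall why the initial degeneration at an integer weight $w$ depends only on the cone of $\Sigma$ that contains $w$ in its relative interior, compare \cite{HK12}. The one-parameter subgroup $t\mapsto t^w$ extends to a morphism $\mathbb A^1\to V_\Sigma$, which sends $0$ to the distinguished point of this cone. Pulling back the multiplication map gives a closed subscheme of $T\times\mathbb A^1$ that is flat over $\mathbb A^1$. Up to inversion in $T$, its fiber over $t\ne0$ is $t^{-w}Z$, so its fiber over $0$ is the initial degeneration. On the other hand, that fiber is the fiber of the multiplication map over the distinguished point.

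Hence $\Sigma$ has at least $\delta(k,n)$ cones, all of dimension at most $k(n-k)$. As in Corollary~\ref{cor:groebner}, it has at least $\delta(k,n)^{1/(k(n-k))}-1$ rays. By flatness and surjectivity, $\overline Z$ meets the torus orbit of each ray in a non-empty set of codimension one in $\overline Z$. Distinct rays therefore give distinct boundary divisors.
\end{proof}

We end by comparing these numbers with the complexity of the underlying set.

\begin{remark}[the support of $\G_{k,n}$]\label{rem:support}
The cycle of $\initial_w(\Grass(k,n))$ depends only on the face of the Chow polytope of the Grassmannian selected by $w$, up to translation by the torus \cite{KSZ92}. Hence the support of $\G_{k,n}$ is also the support of a subfan of the normal fan of this polytope, see \cite{Fin13}. The vertices of the polytope lie in $\NN^N$ and have coordinate sum $(k(n-k)+1)\deg\Gr(k,n)$. The degree counts standard Young tableaux of shape $k\times(n-k)$, so it is at most $k^{k(n-k)}$. As a face is determined by at most $N$ of its vertices, this fan has at most
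\[ 2^{N^2n^{O(1)}}\le2^{2^{O(k\log n)}} \]
cones. By Theorem~\ref{thm:main}, one of them alone carries $2^{2^{\Omega(k(n-k))}}$ different initial degenerations.

So our lower bounds do not apply to algorithms that only describe the support of a tropical variety. They show that a singly exponential algorithm for this task has to use cones on which the initial degeneration is not constant. The bounds are asymptotic, and we have not tried to optimize the constants.
\end{remark}

\begin{thebibliography}{BJSST07}

\bibitem[BBRS20]{BBRS20} D.~Bendle, J.~B\"ohm, Y.~Ren and B.~Schr\"oter. \emph{Parallel computation of tropical varieties, their positive part, and tropical Grassmannians}. arXiv:2003.13752, 2020.

\bibitem[BJSST07]{BJSST07} T.~Bogart, A.~N.~Jensen, D.~Speyer, B.~Sturmfels and R.~R.~Thomas. \emph{Computing tropical varieties}. J. Symbolic Comput. 42 (2007), 54--73.

\bibitem[Car12]{Car12} D.~Cartwright. \emph{The Gr\"obner stratification of a tropical variety}. Preprint, 2012.

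\bibitem[Cor21]{Cor21} D.~Corey. \emph{Initial degenerations of Grassmannians}. Selecta Math. (N.S.) 27 (2021).

\bibitem[CL23a]{CL23a} D.~Corey and D.~Luber. \emph{The Grassmannian of $3$-planes in $\mathbb C^8$ is sch\"on}. Algebr. Comb. 6 (2023).

\bibitem[CL23b]{CL23b} D.~Corey and D.~Luber. \emph{Singular matroid realization spaces}. Preprint, 2023.

\bibitem[Eis95]{Eis95} D.~Eisenbud. \emph{Commutative algebra with a view toward algebraic geometry}. Grad. Texts in Math. 150, Springer, 1995.

\bibitem[Fin13]{Fin13} A.~Fink. \emph{Tropical cycles and Chow polytopes}. Beitr. Algebra Geom. 54 (2013), 13--40.

\bibitem[GRZ22]{GRZ22} P.~G\"orlach, Y.~Ren and L.~Zhang. \emph{Computing zero-dimensional tropical varieties via projections}. Comput. Complexity 31 (2022). arXiv:1908.03486.

\bibitem[HK12]{HK12} D.~Helm and E.~Katz. \emph{Monodromy filtrations and the topology of tropical varieties}. Canad. J. Math. 64 (2012), 845--868.

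\bibitem[HJJS09]{HJJS09} S.~Herrmann, A.~Jensen, M.~Joswig and B.~Sturmfels. \emph{How to draw tropical planes}. Electron. J. Combin. 16 (2009), no.~2.

\bibitem[HR18]{HR18} T.~Hofmann and Y.~Ren. \emph{Computing tropical points and tropical links}. Discrete Comput. Geom. 60 (2018), 627--645.

\bibitem[ISW03]{ISW03} Y.~Ishai, A.~Sahai and D.~Wagner. \emph{Private circuits: securing hardware against probing attacks}. In: CRYPTO 2003, Lecture Notes in Comput. Sci. 2729, Springer, 2003, 463--481.

\bibitem[JS18]{JS18} M.~Joswig and B.~Schr\"oter. \emph{The degree of a tropical basis}. Proc. Amer. Math. Soc. 146 (2018), 961--970.

\bibitem[KSZ92]{KSZ92} M.~M.~Kapranov, B.~Sturmfels and A.~V.~Zelevinsky. \emph{Chow polytopes and general resultants}. Duke Math. J. 67 (1992), 189--218.

\bibitem[KT06]{KT06} S.~Keel and J.~Tevelev. \emph{Geometry of Chow quotients of Grassmannians}. Duke Math. J. 134 (2006), 259--311.

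\bibitem[Laf03]{Laf03} L.~Lafforgue. \emph{Chirurgie des grassmanniennes}. CRM Monogr. Ser. 19, Amer. Math. Soc., 2003.

\bibitem[MS15]{MS15} D.~Maclagan and B.~Sturmfels. \emph{Introduction to tropical geometry}. Grad. Stud. Math. 161, Amer. Math. Soc., 2015.

\bibitem[MM82]{MM82} E.~W.~Mayr and A.~R.~Meyer. \emph{The complexity of the word problems for commutative semigroups and polynomial ideals}. Adv. Math. 46 (1982), 305--329.

\bibitem[MR13]{MR13} E.~W.~Mayr and S.~Ritscher. \emph{Dimension-dependent bounds for Gr\"obner bases of polynomial ideals}. J. Symbolic Comput. 49 (2013), 78--94.

\bibitem[McC42]{McC42} N.~H.~McCoy. \emph{Remarks on divisors of zero}. Amer. Math. Monthly 49 (1942), 286--295.

\bibitem[Mn\"e88]{Mne88} N.~E.~Mn\"ev. \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}. In: Topology and geometry, Rohlin Seminar, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

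\bibitem[SS04]{SS04} D.~Speyer and B.~Sturmfels. \emph{The tropical Grassmannian}. Adv. Geom. 4 (2004), 389--411.

\bibitem[Tev07]{Tev07} J.~Tevelev. \emph{Compactifications of subvarieties of tori}. Amer. J. Math. 129 (2007), 1087--1104.

\end{thebibliography}

\end{document}
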